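\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\Kb}{{\overline K}}

\title[Integral points of del Pezzo surfaces]{A short proof of the Hilbert Property for integral points of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coccia proved that if the complement of a reduced anticanonical divisor in a smooth del Pezzo surface is simply connected, then its integral points are potentially not thin. We give a short proof which computes no fundamental group, constructs no non-thin family of conics, and uses neither Siegel's theorem nor Hilbert's irreducibility theorem. The same argument yields the potential Weak Hilbert Property, and hence potential density, for all such complements, simply connected or not, other than $\bP^2$ minus three concurrent lines.
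\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Throughout, $K$ is a number field, $S$ is a finite set of places of $K$ including the archimedean ones, and $\cO_S$ is the ring of $S$-integers. An affine variety $U$ comes with a fixed closed embedding in some $\bA^r$, and $U(\cO_S):=U(K)\cap\cO_S^r$. An \emph{affine surface} is always smooth and geometrically integral. A \emph{curve in} a variety is an irreducible closed curve over $\Kb$. \emph{Almost all} means all but finitely many. A property holds \emph{potentially} if, after a finite extension of $K$, it holds for every sufficiently large $S$. Two integral models of $U$ become isomorphic when $S$ is large, so our potential statements apply to any model.

\subsection{Potential density}
Let $X$ be a smooth del Pezzo surface and $D$ a reduced effective anticanonical divisor, both defined over $K$. As $D$ is ample, $X\setminus D$ is an affine surface. Potential density of its integral points is due to Silverman \cite{Sil} and Beukers \cite{Beu} for the plane, to Hassett and Tschinkel \cite{HT} for smooth $D$, and to Coccia \cite[Theorem 1.2]{Coc23} in general. There is one exception, the complement of three concurrent lines in $\bP^2$, where density fails. We do not use these results; density will be proved again along the way.

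\subsection{Hilbert Property}
Corvaja and Zannier \cite{CZ} asked whether, on a simply connected variety with dense integral points, these points are potentially not thin. Having a non-thin set of integral points is called the Integral Hilbert Property (IHP). Its analogue for varieties with non-trivial fundamental group, the Weak IHP, takes only ramified covers into account. The definitions are in Section~\ref{sec:thin}, and \cite{FJ} surveys the subject. After treating cubic surfaces with a smooth boundary in \cite{Coc19}, Coccia proved the following.

\begin{theorem}[{\cite[Theorem 1.6]{Coc23}}]\label{thm:coccia}
Let $D$ be a reduced effective anticanonical divisor on a smooth del Pezzo surface $X$, with $X\setminus D$ simply connected. Then $X\setminus D$ potentially has the IHP.
\end{theorem}

The purpose of this paper is to give a simpler proof. What we actually prove is more general.

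\begin{theorem}\label{thm:main}
Let $D$ be a reduced effective anticanonical divisor on a smooth del Pezzo surface $X$. Unless $X=\bP^2$ and $D$ consists of three concurrent lines (over $\Kb$), the surface $X\setminus D$ potentially has the Weak IHP.
\end{theorem}

The excluded surface is $\bA^1\times(\bP^1\setminus\{0,1,\infty\})$, which is not simply connected, and on a simply connected surface the Weak IHP implies the IHP. So Theorem~\ref{thm:main} contains Theorem~\ref{thm:coccia}.

\subsection{The conic fibrations method}
By a \emph{conic} we mean an affine curve isomorphic to $\bG_m$ over $\Kb$. A \emph{conic fibration} on an affine surface $U$ is a morphism $\lambda\colon U\to\bP^1$ almost all of whose geometric fibers are conics. A curve in $U$ is \emph{$\lambda$-horizontal} if $\lambda$ is not constant on it. We call a finite family of covers of $U$ \emph{exhaustive} if the points of $U(\cO_S)$ lifting to none of them are not Zariski dense. All the arithmetic of covers that we need is in the next statement, which concerns a single fibration.

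\begin{theorem}\label{thm:delete}
Suppose that $K$ has a complex place and $\#S\ge2$. Let $\lambda$ be a conic fibration on an affine surface $U$, both defined over $K$. An exhaustive family of covers of $U$ remains exhaustive when one deletes all its members that are ramified over a $\lambda$-horizontal curve.
\end{theorem}

The theorem can be applied to several fibrations in succession, with no compatibility condition between them. If every cover is eventually deleted, the empty family is exhaustive, which means that $U(\cO_S)$ is not dense.

Playing fibrations against each other is an idea of Corvaja and Zannier \cite{CZ}. Our way of doing it is modeled on Demeio's work on surfaces with several elliptic fibrations \cite{Dem}, where the covers are sorted by their horizontal ramification and the arithmetic hypothesis is just Zariski density; see also \cite[Theorem 6.1]{GM}. For integral points, the closest results are the double fibration theorems of Coccia \cite[Theorem 1.7]{Coc23} and of Alessandr\`i and Loughran \cite{AL}. Both proceed through a non-thin set of fibers with infinitely many integral points, control the branching of one fibration on the fibers of the other, and rely on Siegel's theorem. None of these steps occurs here. On the other hand, those theorems also apply over rings such as $\bZ$, about which we prove nothing.

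\subsection{Irreducible divisor at infinity}
The hardest case in \cite{Coc23} is the blow-up of $\bP^2$ at one point of an irreducible cubic $F=0$, a surface with only one ruling. Coccia brings in the conics of Beukers \cite{Beu} and observes that they come from pencils on the cubic surface $w^3=F$. We borrow this observation, as well as the use of the lines through a blown-up point. The difference is that we never compare the two families of curves. The lines serve only to delete the covers ramified over exceptional curves. The remaining covers are pulled back to the surface $F=1$, and are deleted there. This works for any number of blown-up points, so there is no need to determine which complements are simply connected.

\section{Preliminaries}

\subsection{Integral points}
We need the theory of Pell's equation in the following well-known form (compare \cite[Section 5]{HT}).

\begin{lemma}\label{lem:pell}
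Suppose that $K$ has a complex place and $\#S\ge2$. Let $C\subset\bA^r$ be a conic defined over $K$ and let $p\in C(\cO_S)$. Then $C$ is a $K$-torus with identity $p$, and there is $\gamma\in C(K)$ of infinite order all of whose powers lie in $C(\cO_S)$.
\end{lemma}

\begin{proof}
The smooth completion of $C$ is $\bP^1_K$. Let $L$ be the field of definition of the two points at infinity, so that $[L:K]\le2$. Let $t$ be the function with a simple zero at one of them, a simple pole at the other, and $t(p)=1$. It identifies $C_L$ with $\bG_m$. If $L\neq K$, the conjugate of $t$ is $1/t$; hence the group law descends to $K$, and $t(C(K))$ is the group of elements of $L$ of norm $1$.

Let $R$ be the integral closure of $\cO_S$ in $L$. By Dirichlet's unit theorem, $R^\times\cap t(C(K))$ contains an element $u$ of infinite order. Indeed, if $L=K$ then $R^\times$ has rank $\#S-1\geq1$; if $L\ne K$ then the complex place splits in $L$, so $R^\times$ has larger rank than $\cO_S^\times$.

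The coordinates of $\bA^r$ restrict to Laurent polynomials $x_i(t)$ with $x_i(1)\in\cO_S$. Let the integer $d\geq1$ be a common denominator of their coefficients. Replacing $u$ by a power, we may assume $u\equiv1 \pmod{dR}$. Then $x_i(u^m)-x_i(1)\in R$, so $x_i(u^m)\in R\cap K=\cO_S$ for all $m\in\bZ$. Take $\gamma$ with $t(\gamma)=u$.
\end{proof}

\subsection{Thin sets and the Hilbert Property}\label{sec:thin}
Let $U$ be an affine surface over $K$. A \emph{cover} is a finite surjective $K$-morphism $\pi\colon Y\to U$ with $Y$ normal and geometrically integral. The points of $\pi(Y(K))$ are said to \emph{lift}. The cover is \emph{ramified} if it is not \'etale. By purity of the branch locus \cite[Exp.~X, 3.1]{SGA}, there is then a curve $B$ in $Y$ along which $\pi$ is not \'etale; for any such $B$ we say that $\pi$ is \emph{ramified over} the curve $\pi(B)$.

\begin{definition}
The surface $U$ has the \emph{IHP}, or $U(\cO_S)$ is \emph{not thin}, if no finite family of covers of degree $>1$ is exhaustive. It has the \emph{Weak IHP} if no finite family of ramified covers is exhaustive.
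\end{definition}

\begin{remark}\label{rem:covers}
Allowing arbitrary integral $Y$ gives the same notion of thin set. Normalizing $Y$ changes $\pi(Y(K))$ only inside a proper closed subset, and a connected normal $K$-variety with a $K$-point is geometrically integral.
\end{remark}

Taking the empty family, we see that either property implies the density of $U(\cO_S)$. If $U$ is simply connected, all covers of degree $>1$ are ramified, so the Weak IHP implies the IHP.

\section{Fibration method}

\subsection{Strategy of the proof of Theorem~\ref{thm:delete}}
An integral point $p$ is the identity of the fiber $C$ through it, and $C$ contains an infinite cyclic group of integral points, almost all of which lift. We show that this forces a power map $[n]\colon C\to C$ to factor through one of the covers. That cover lifts $p$. Since $[n]$ is \'etale, it cannot be ramified over a horizontal curve.

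\subsection{Preliminaries}
The first lemma is a form of Hilbert irreducibility for tori, and is not new: see \cite{Deb,Cor,Zan,SS} for results of this kind. We give an elementary proof, which transposes Hilbert's original argument \cite{Hil} (Puiseux series, pigeonhole, finite differences) from the integers to a geometric progression.

We use Puiseux's theorem in the following form. If $f\in\Kb[t^{\pm1}][T]$ is monic of degree $e$ in $T$ and $n=e!$, then $f(t^n,T)$ splits into linear factors over $\Kb((t))$, and at every place the roots converge in a punctured neighborhood of $0$ (see \cite[Chapter 2]{Art} for convergence). The same holds at $\infty$, with $1/t$ in place of $t$.

\begin{lemma}\label{lem:lift}
Let $C$ be a one-dimensional $K$-torus and let $\gamma\in C(K)$ have infinite order. Let $\pi\colon Z\to C$ be a finite $K$-morphism from a smooth, possibly disconnected, curve. If $\gamma^m\in\pi(Z(K))$ for all large $m$, then there are $n\ge1$ and a $K$-morphism $s\colon C\to Z$ with $\pi\circ s=[n]$.
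\end{lemma}

\begin{proof}
Choose $\theta\in K[Z]$ generating the \'etale $K(C)$-algebra $K(Z)$, and let $f\in K[C][T]$ be its characteristic polynomial. Put $n=(\deg f)!$. It suffices to find a root $g\in K[C]$ of $[n]^*f$. For then $\theta\mapsto g$ extends $[n]^*$ to a homomorphism $K(Z)\to K(C)$, which maps $K[Z]$ into the integrally closed ring $K[C]$ and so defines $s$.

Fix a number field $L\supseteq K$ and an isomorphism of tori $t\colon C_L\to\bG_m$. Write $f=f(t,T)$ and $u=t(\gamma)$. By hypothesis, $f(u^{nm},T)$ has a root $a_m\in K$ for all large $m$. Let $\Sigma$ be the finite set of places $v$ of $L$ with $|u|_v\ne1$. As $u$ is not a root of unity, $\Sigma$ is non-empty by Kronecker's theorem. Extend each $v\in\Sigma$ to $\Kb$.

Consider the roots of $f(t^n,T)$ in $\Kb((t))$ and in $\Kb((1/t))$, and let $N\geq0$ bound the orders of their poles. At $v\in\Sigma$ the sequence $u^m$ tends to $0$ or to $\infty$. So, for large $m$, we have $a_m=g_{v,m}(u^m)$, where $g_{v,m}$ is one of the roots centered at that limit. Call $(g_{v,m})_{v\in\Sigma}$ the \emph{color} of $m$. There are finitely many colors, so for a suitable $\ell$ any $\ell$ consecutive large integers include $2N+2$ of the same color. Some pattern must recur infinitely often: there are a set $J\subset\{0,\dots,\ell-1\}$ of size $2N+2$, a color $(g_v)_{v\in\Sigma}$ and an infinite set $M$ of positive integers such that
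\[
a_{m+j}=g_v(u^{m+j})\qquad(m\in M,\ j\in J,\ v\in\Sigma).
\]

Solving $2N+1$ linear equations in $2N+2$ unknowns, we find a non-zero polynomial $Q(T)=\sum_{j\in J}q_jT^j\in L[T]$ with $Q(u^k)=0$ for $|k|\le N$. Write $g_v=\sum_kc_{v,k}t^k$. For $m\in M$ and $v\in\Sigma$ we have
\[
b_m:=\sum_{j\in J}q_ja_{m+j}=h_v(u^m),\qquad\text{where}\quad h_v(t):=\sum_kc_{v,k}\,Q(u^k)\,t^k .
\]
The series $h_v$ has no polar part and no constant term, so $|b_m|_v\to0$ for $v\in\Sigma$. For $v\notin\Sigma$, the coefficients of the monic polynomials $f(u^{nm},T)$ are bounded independently of $m$, and the bound can be taken to be $1$ for almost all $v$. The same is then true of $a_m$, and of $b_m$. By the product formula, $b_m=0$ for all large $m\in M$.

Fix $v\in\Sigma$. The zeros of the convergent series $h_v$ accumulate at its center, so $h_v=0$. Since $Q(u^k)\neq0$ for almost all $k$, it follows that $g_v\in\Kb[t^{\pm1}]=\Kb[C]$. This function takes values in $K$ at the infinitely many $K$-points $\gamma^{m+j}$, so it equals each of its conjugates over $K$. Thus $g_v\in K[C]$ is the required root.
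\end{proof}

The second lemma is geometric.

\begin{lemma}\label{lem:ram}
Let $\lambda$ be a conic fibration on an affine surface $U$ and let $\pi\colon Y\to U$ be a cover. For almost all geometric fibers $C$ of $\lambda$:
\begin{enumerate}
\item the curve $\pi^{-1}(C)$ is smooth;
\item if some morphism $s\colon C\to\pi^{-1}(C)$ has $\pi\circ s\colon C\to C$ finite and \'etale, then $\pi$ is not ramified over any $\lambda$-horizontal curve.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over $\Kb$. The normal surface $Y$ has finitely many singular points. By generic smoothness, for almost all $C$ the surface $Y$ is smooth and $d(\lambda\circ\pi)\neq0$ at every point of $\pi^{-1}(C)$. This gives (1).

For (2), suppose that $\pi$ fails to be \'etale along a curve $B$ with $\pi(B)$ horizontal. Factor $\lambda\circ\pi$ as $Y\to\Gamma\to\bP^1$, where $\Gamma$ is the smooth projective curve whose function field is the algebraic closure of $\Kb(\bP^1)$ in $\Kb(Y)$. The generic fiber of $Y\to\Gamma$ is geometrically irreducible, so almost all its fibers are irreducible. Moreover $B$ dominates $\Gamma$. Hence, for almost all $C$, the curve $B$ meets every irreducible component of $\pi^{-1}(C)$.

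A morphism $s$ as in (2) is finite, so its image is a whole component and contains a point $b\in B$. The image of $d\pi_b$ contains the tangent line of $C$, because $\pi\circ s$ is \'etale. It is larger than that line, because $d(\lambda\circ\pi)_b\neq0$. So $\pi$ is \'etale at $b$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:delete}}
\begin{proof}
Let $\pi_i\colon Y_i\to U$ be finitely many covers which together lift every point of $U(\cO_S)$ outside a proper closed subset $A$. Set aside the finitely many fibers of $\lambda$ which are not conics, or lie in $A$, or are exceptions to Lemma~\ref{lem:ram} for some $\pi_i$. Let $p\in U(\cO_S)$ lie on any other fiber $C$. We show that $p$ lifts to a cover which is not deleted.

Make $C$ a torus with identity $p$ and choose $\gamma$ as in Lemma~\ref{lem:pell}. Since $C\cap A$ is finite, $\gamma^m$ lifts to the smooth curve $Z=\coprod_i\pi_i^{-1}(C)$ for all large $m$. As $C$ is connected, Lemma~\ref{lem:lift} gives an index $i$ and a $K$-morphism $s\colon C\to\pi_i^{-1}(C)$ with $\pi_i\circ s=[n]$. By Lemma~\ref{lem:ram}, $\pi_i$ is not ramified over a $\lambda$-horizontal curve. Finally $p=[n](p)=\pi_i(s(p))$.
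\end{proof}

\section{Application to del Pezzo surfaces}

It remains to exhibit enough conic fibrations.

\begin{proposition}\label{prop:geom}
Let $(X,D)$ be as in Theorem~\ref{thm:main}, other than the excluded pair, and put $U=X\setminus D$. Over $\Kb$ there are a dense open subset $U_0\subseteq U$, an affine surface $V$ and a finite \'etale morphism $\rho\colon V\to U_0$ such that:
\begin{enumerate}
\item[(a)] each of the finitely many curves in $U\setminus U_0$ is horizontal for some conic fibration on $U$;
\item[(b)] there are finitely many conic fibrations on $V$ such that every curve in $V$ is horizontal for one of them.
\end{enumerate}
\end{proposition}

We prove this in Sections~\ref{sec:plane}--\ref{sec:irr}, working over $\Kb$.

\subsection{Reduction to plane cubics}\label{sec:plane}
Any morphism $X\to\bP^1$ with general fiber $\Phi\cong\bP^1$ restricts to a conic fibration on $U$. Indeed $D\cdot\Phi=-K_X\cdot\Phi=2$, and a general fiber meets the reduced divisor $D$ transversally. If $X=\bP^1\times\bP^1$, we can therefore take $V=U_0=U$ with the two projections.

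Otherwise, by the classification of del Pezzo surfaces \cite[\S24]{Man}, $X$ is the blow-up $\sigma\colon X\to\bP^2$ of a possibly empty set of distinct points $P_i$, with exceptional curves $E_i$. Then $\Delta=\sigma_*D$ is a reduced cubic. The divisor $\sigma^*\Delta-\sum E_i-D$ is linearly trivial and supported on the $E_i$, hence zero. So $E_i$ has coefficient $\operatorname{mult}_{P_i}\Delta-1$ in $D$, and every $P_i$ is a point of $\Delta$ of multiplicity $1$ or $2$. In particular, $\sigma$ identifies $U\setminus\bigcup E_i$ with $\bP^2\setminus\Delta$.

The curve $E_i$ is a section of the morphism $X\to\bP^1$ given by the lines through $P_i$. Thus (a) holds for any open set $U_0\supseteq\bP^2\setminus\Delta$, and we only have to arrange (b).

\subsection{Reducible cubic}
Consider the three surfaces
\[
V_q=\bA^2\setminus\{q=0\},\qquad q\in\{xy,\ xy-1,\ x+y\}.
\]
On each of them $x$ and $y$ are conic fibrations, and no curve has both $x$ and $y$ constant. So (b) holds for $V_q$. We show that $U_0$ can be chosen isomorphic to some $V_q$, and take $V=U_0$.

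If $\Delta$ is reducible but is not a union of three concurrent lines, let $U_0=\bP^2\setminus\Delta$ and move a line of $\Delta$ to infinity. In suitable affine coordinates, the rest of $\Delta$ is the zero set of $xy$, $xy-1$ or $y-x^2$. The substitution $y\mapsto y+x+x^2$ turns the last polynomial into $x+y$.

If $\Delta$ consists of three concurrent lines, we use an isomorphism noted in \cite{Coc23}. By assumption some point $P_1$ is blown up, and it is not the triple point. Choose coordinates with $\Delta=\{xy(x-y)=0\}$ and $P_1=[0:1:0]$. On the blow-up of $P_1$, the map $(z/x,[x:y])$ identifies the complement of the strict transform of $x=0$ with $\bA^1\times\bP^1$, and the other two lines become constant sections. Hence $U_0:=U\setminus\bigcup_{i\ne1}E_i$ is isomorphic to $\bA^1\times\bG_m\cong V_{x+y}$.

\subsection{Irreducible cubic}\label{sec:irr}
An irreducible cubic $\Delta$, whether smooth, nodal or cuspidal, has a Weierstrass equation $F=0$ with $F=x^3+axz^2+bz^3-y^2z$. Let $U_0=\bP^2\setminus\Delta$ and let $V\subset\bA^3$ be the surface $F=1$, that is,
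\[
x^3-1=z\,(y^2-axz-bz^2).
\]
The projection $\rho\colon V\to U_0$ is the quotient by the free action of the cube roots of unity, so it is finite and \'etale. Thus $V$ is smooth, and it is irreducible because $F$ is not a cube. For each cube root of unity $\epsilon$, put
\[
\mu_\epsilon=\frac{x-\epsilon}{z}=\frac{y^2-axz-bz^2}{x^2+\epsilon x+\epsilon^2}.
\]
The first expression defines a map to $\bP^1$ away from the line $\ell_\epsilon=\{x=\epsilon,\ z=0\}$. The second is regular along $\ell_\epsilon$, where it equals $y^2/(3\epsilon^2)$. So $\mu_\epsilon\colon V\to\bP^1$ is a morphism. Its fiber over $c\in\bA^1$ is
\[
x=\epsilon+cz,\qquad y^2=(c^3+ac+b)z^2+\epsilon(3c^2+a)z+3\epsilon^2c .
\]
The quadratic in $z$ has leading coefficient $c^3+ac+b$ and discriminant $\epsilon^2(a^2-12bc-6ac^2-3c^4)$. Both are non-zero for almost all $c$, so $\mu_\epsilon$ is a conic fibration.

Suppose that the three maps $\mu_\epsilon$ are constant on a curve $B$ in $V$. If $z$ vanishes on $B$, then $B=\ell_\epsilon$ for some $\epsilon$, and we saw that $\mu_\epsilon$ is not constant there. If not, the identity $\mu_1-\mu_\epsilon=(\epsilon-1)/z$ shows that $z$ is constant on $B$. Then so are $x$ and $y^2$, which is absurd. This proves (b) and completes the proof of Proposition~\ref{prop:geom}.\qed

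\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Take $U_0$, $V$, $\rho$ and the fibrations of Proposition~\ref{prop:geom}. Choose a conic $C\subset V$ among the fibers of the fibrations in (b), and a point $p\in C$. Extend $K$ so that it has a complex place and all these data are defined over it. Let $S$ be any set of places large enough that $\#S\ge2$, that $p\in V(\cO_S)$, and that $\rho\colon V\to U$ is given by polynomials over $\cO_S$. Then $\rho(V(\cO_S))\subseteq U(\cO_S)$.

First, $V(\cO_S)$ is Zariski dense. Indeed $C(\cO_S)$ is infinite by Lemma~\ref{lem:pell}, and by (b) the curve $C$ is horizontal for a conic fibration $\mu$. So infinitely many conic fibers of $\mu$ contain an integral point, and by Lemma~\ref{lem:pell} each of them contains infinitely many.

Now suppose that $\pi_i\colon Y_i\to U$ is an exhaustive family of ramified covers. Applying Theorem~\ref{thm:delete} to each fibration in (a), we may assume that no $\pi_i$ is ramified over a curve in $U\setminus U_0$. By purity, each $\pi_i$ then fails to be \'etale at some point of $\pi_i^{-1}(U_0)$.

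Let $W$ be a connected component of $Y_i\times_UV$. It is finite and \'etale over the connected variety $\pi_i^{-1}(U_0)$, so it is normal and maps onto $\pi_i^{-1}(U_0)$. Consequently $W\to U_0$ is not \'etale, and neither is the finite surjective map $W\to V$. Omitting the components which are not geometrically integral, and so have no $K$-points (Remark~\ref{rem:covers}), we obtain a finite family of ramified covers of $V$. It is exhaustive, because $\rho$ is dominant and a point $w\in V(\cO_S)$ lifts to $Y_i\times_UV$ whenever $\rho(w)\in U(\cO_S)$ lifts to $Y_i$.

Apply Theorem~\ref{thm:delete} to this family, once for each fibration in (b). Every member is ramified over some curve in $V$, so every member is deleted. Hence the empty family is exhaustive on $V$, which contradicts the density of $V(\cO_S)$.
\end{proof}

\end{document}
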